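\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Short proofs for the homogeneous spinor flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Freibert, Schiemanowski and Wei\ss\ on the homogeneous spinor flow. We first derive their formula for the energy of an invariant spinor field and then treat dimension three and almost abelian Lie groups. In the last case the argument also covers nilpotent groups and shows that the flow exists for all positive times.
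\end{abstract}

\maketitle

\section{Introduction}
On a compact spin manifold $M$ of dimension $n\geq 3$, a metric $g$ and a unit spinor field $\varphi$ have the energy
\[
\cE(g,\varphi)=\frac12\int_M|\nabla^g\varphi|^2\,\vol_g .
\]
Ammann, Wei\ss\ and Witt \cite{aww} introduced this functional and proved short-time existence for its negative gradient flow, the \emph{spinor flow}. Wittmann \cite{wit} analyzed the flow on Berger spheres, and Freibert, Schiemanowski and Wei\ss\ \cite{fsw} developed the theory for general homogeneous spaces.

The paper \cite{fsw} contains three theorems. The basic one, Theorem 4.1, expresses the energy of an invariant spinor field through structure constants. Theorem 5.1 states that in dimension three the spinor moves by parallel transport. Theorem 6.4, the main result on the dynamics, describes the maximal solutions on a class of almost abelian Lie groups. We prove all three, as Theorems \ref{th:energy}, \ref{th:three} and \ref{th:aa}, and take only definitions from \cite{fsw}. The worked examples of that paper are not revisited.

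The energy formula is derived in \cite{fsw}, following B\"ar \cite{bae}, from horizontal lifts and the covariant derivatives of Killing fields. It also follows from the description of invariant connections by Nomizu and Wang \cite{nom,wang}, as recalled in \cite[Section 2.3]{ahl}. We need neither. Along the orbit map there is a global frame in which the spinor is constant, and its connection coefficients solve two linear equations. The technique is Cartan's classical method of moving frames; the gain is that no result about homogeneous spaces has to be quoted.

The larger simplification concerns almost abelian groups. In \cite{fsw} the flow equations are computed entry by entry and then estimated through eigenvalues. We instead use the logarithm of one metric coefficient as time. The flow then becomes that of a bounded vector field on a complete manifold, and the theorem can be read off. This also removes the hypothesis of non-nilpotency and decides the question, left open in \cite{fsw}, whether the forward existence time is finite.

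\section{The spinor flow for invariant spinor fields}
This section fixes the setting, which is that of \cite[Sections 3 and 4]{fsw}.

\subsection{Invariant universal spinor fields}
Let $M=G/K$ be an oriented homogeneous space, where $G$ is connected and the stabilizer $K$ of the base point $x$ is compact. Let $\mfg=\mfk\oplus\mfp$ be a reductive decomposition and let $\pi:G\to M$, $\pi(a)=a\cdot x$, be the orbit map. We identify $T_xM$ with $\mfp$, so that $d\pi_1(Z)=Z_\mfp$ for $Z\in\mfg$. Fix an invariant metric $\bar g$, of unit volume if $M$ is compact, and an oriented $\bar g$-orthonormal basis $X_1,\dots,X_n$ of $\mfp$.

The spin structure is $G\times_{\tilde\alpha}\widetilde{\GL}_+(n)$, where $\tilde\alpha$ is a lift of the isotropy representation to the double cover of $\GL_+(n)$. If $A\in\GL_+(n)$ denotes the image of $\tilde A$, then the spin frame $[a,\tilde A]$ covers the frame $(a_*AX_1,\dots,a_*AX_n)$ at $a\cdot x$.

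Let $\Sigma_n$ be the spinor module, on which the standard basis $E_1,\dots,E_n$ of $\R^n$ acts by Clifford multiplication. The $K$-fixed points of
\[
F_n=\widetilde{\GL}_+(n)\times_{\Spin(n)}\Sigma_n
\]
form the space $\cF^G$ of \emph{invariant universal spinor fields}, and those of unit length form $\cN^G$. An element $\Phi=[\tilde A,\varphi]\in\cF^G$ stands for the following pair:
\begin{itemize}
\item the invariant metric $g=A^{-T}A^{-1}$, for which the vectors $Y_i:=AX_i$ are orthonormal;
\item the spinor field, again written $\varphi$, which has the components $\varphi\in\Sigma_n$ in the spin frame $[a,\tilde A]$ for every $a\in G$.
\end{itemize}
We put
\begin{equation}\label{eq:c}
C_{ijk}:=g([Y_i,Y_j]_\mfp,Y_k),\qquad c_{ijk}(A):=C_{ikj}+C_{jki}-C_{ijk}.
\end{equation}

\subsection{The two flows}
A curve $\tilde A_t$ is \emph{horizontal} in the sense of Bourguignon and Gauduchon \cite{bg} if $A_t^{-1}\dot A_t$ is symmetric. Every curve in $F_n$ can be written as $[\tilde A_t,\varphi_t]$ with $\tilde A_t$ horizontal. Its velocity is then identified with $(\dot g,\dot\varphi)$ and given the squared length
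\[
\tr(g^{-1}\dot g\,g^{-1}\dot g)+|\dot\varphi|^2 .
\]
This defines a Riemannian metric on $\cN^G$. Its first term is the $\GL(n)$-invariant metric on the space $\Sym_+(n)$ of positive definite matrices. Gradients always refer to these metrics.

For compact $M$ the $L^2$-metric differs from this one by the factor $\vol^g(M)=1/\det A$. Accordingly, the \emph{homogeneous spinor flow} and its \emph{volume-normalized} version are
\begin{equation}\label{eq:flows}
\dot\Phi=Q(\Phi):=-\det(A)\grad\cE,\qquad
\dot\Phi=Q(\Phi)+\tfrac{n-2}{2n}\det(A)\,\cE(\Phi)\,(g,0).
\end{equation}
The metric and spinor components of $Q$ are denoted by $Q_1$ and $Q_2$. For non-compact $M$ one defines $\cE$ by formula \eqref{eq:energy} below and the flows by \eqref{eq:flows}. Changing the basis $X_1,\dots,X_n$ multiplies $\cE$ and $1/\det A$ by the same constant, so it does not affect the flows.

\section{The energy of an invariant spinor field}
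We use two facts of Riemannian spin geometry. First, the Levi-Civita connection is torsion-free, so that
\begin{equation}\label{eq:torsion}
\nabla_U\,d\pi(V)-\nabla_V\,d\pi(U)=d\pi([U,V])
\end{equation}
for any smooth map $\pi$ into $M$ and vector fields $U,V$ on its domain. Second, in a spin frame covering an orthonormal frame $(e_j)$ the spin connection is
\begin{equation}\label{eq:spin}
\nabla_U\psi=U(\psi)+\frac12\sum_{j<k}g(\nabla_Ue_j,e_k)\,E_j\cdot E_k\cdot\psi ,
\end{equation}
see \cite[Theorem II.4.14]{lm}. This just says that the connection form is the lift of the Levi-Civita connection form, so it applies equally to frames along a map.

\begin{theorem}\label{th:energy}
Let $M$ be compact and let $\bar g$ have unit volume. Then every $\Phi=[\tilde A,\varphi]\in\cF^G$ satisfies
\begin{equation}\label{eq:energy}
\cE(\Phi)=\frac1{32\det A}\sum_i\Bigl|\sum_{j<k}c_{ijk}(A)\,E_j\cdot E_k\cdot\varphi\Bigr|^2 .
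\end{equation}
\end{theorem}

\begin{proof}
Regard the $Y_j$ as left-invariant vector fields on $G$ and set $e_j:=d\pi(Y_j)$. Since $e_j(a)=a_*Y_j$, this is an orthonormal frame along $\pi$. It is covered by the spin frame $a\mapsto[a,\tilde A]$, in which the spinor field is constant.

Let $\Gamma_{ijk}$ be the value of $g(\nabla_{Y_i}e_j,e_k)$ at $1\in G$. Orthonormality and \eqref{eq:torsion} give
\[
\Gamma_{ijk}+\Gamma_{ikj}=0,\qquad \Gamma_{ijk}-\Gamma_{jik}=C_{ijk}.
\]
Therefore
\[
c_{ijk}=(\Gamma_{ikj}-\Gamma_{kij})+(\Gamma_{jki}-\Gamma_{kji})-(\Gamma_{ijk}-\Gamma_{jik})=-2\Gamma_{ijk},
\]
and \eqref{eq:spin} yields $\nabla^g_{Y_i}\varphi=-\frac14\sum_{j<k}c_{ijk}\,E_j\cdot E_k\cdot\varphi$ at $x$. The invariant function $|\nabla^g\varphi|^2$ is constant and $\vol^g(M)=1/\det A$, which proves \eqref{eq:energy}.
\end{proof}

\begin{remark*}
Compactness of $M$ was needed only to integrate. In all cases the right-hand side of \eqref{eq:energy} equals $|\nabla^g\varphi|^2/(2\det A)$, so it does not depend on the representative of $\Phi$. The invariance of $\mfp$ played no role. On a Lie group the proof is the usual computation with Koszul's formula, see for instance \cite{gr}.
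\end{remark*}

\section{Dimension three}
The following observation serves both here and in the next section.

\begin{lemma}\label{le:rank}
If $(\omega_{jk})$ is a real skew-symmetric matrix of rank at most two and $|\varphi|=1$, then
\[
\Bigl|\sum_{j<k}\omega_{jk}\,E_j\cdot E_k\cdot\varphi\Bigr|^2=\sum_{j<k}\omega_{jk}^2 .
\]
\end{lemma}

\begin{proof}
We have $\sum_{j<k}\omega_{jk}E_j\wedge E_k=r\,u\wedge w$ with $u,w$ orthonormal and $r^2=\sum_{j<k}\omega_{jk}^2$. This bivector acts as $r\,u\cdot w$, and unit vectors act isometrically.
\end{proof}

\begin{theorem}\label{th:three}
Let $n=3$ and $\Phi=[\tilde A,\varphi]\in\cN^G$. Then
\[
\cE(\Phi)=\frac1{32\det A}\sum_{i=1}^3\bigl(c_{i12}(A)^2+c_{i13}(A)^2+c_{i23}(A)^2\bigr)
\]
and $Q_2(\Phi)=0$. For either flow, the solution starting at $\Phi$ is $[\tilde A_t,\varphi]$, where $\tilde A_t$ is a horizontal curve with $\tilde A_0=\tilde A$.
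\end{theorem}

\begin{proof}
For fixed $i$ the skew-symmetric $3\times3$ matrix $(c_{ijk})_{j,k}$ has rank at most two, so the formula follows from \eqref{eq:energy} and Lemma \ref{le:rank}. It does not involve $\varphi$. Hence neither equation in \eqref{eq:flows} has a spinor component, that is, $\dot\varphi_t=0$.
\end{proof}

\section{Almost abelian Lie groups}
Now let $K$ be trivial and suppose that $\mfg$ has an abelian ideal $\mfu$ of codimension one. Given an initial metric, choose the basis so that $X_1,\dots,X_{n-1}$ span $\mfu$ and $X_n$ is orthogonal to $\mfu$ for that metric. Let $F$ be the matrix of $\ad(X_n)|_\mfu$. As in \cite{fsw}, we assume throughout this section that
\begin{equation}\label{eq:hyp}
n\le4\qquad\text{or}\qquad F=\lambda I\ \text{ for some }\lambda\in\R .
\end{equation}

Existence intervals of the form $(T_-,\infty)$ with $T_-$ finite were found on almost abelian groups by Arroyo \cite{arr} for the Ricci flow and by Lauret \cite{lau} for the Laplacian flow. The monotonicity of the function $f$ below is the counterpart of Arroyo's monotonicity of the norm of the bracket. Our bound on $\grad\log f$ is a variant of the familiar fact that the Kempf--Ness function \cite{kn} has bounded gradient.

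\begin{lemma}\label{le:aa}
Let $\Phi=(g,\varphi)\in\cN^G$, let $\nu$ be a $g$-unit normal of $\mfu$, and let $D$ be the matrix of $\ad(\nu)|_\mfu$ in a $g$-orthonormal basis. Then, with $|D|^2=\tr(DD^T)$,
\[
\cE(\Phi)=\frac{\sqrt{\det g}}{32}\bigl(3|D|^2+\tr D^2\bigr).
\]
\end{lemma}

\begin{proof}
Choose the representative of $\Phi$ with $Y_1,\dots,Y_{n-1}\in\mfu$ and $Y_n=\nu$. For $i,j,k<n$, formula \eqref{eq:c} gives
\[
c_{ijn}=-(D+D^T)_{ij},\qquad c_{njk}=(D-D^T)_{jk},\qquad c_{ijk}=c_{njn}=0 .
\]
For $i<n$ the matrix $(c_{ijk})_{j,k}$ is supported in its last row and column, so it has rank at most two. The same bound holds for $i=n$, because by \eqref{eq:hyp} the skew-symmetric matrix $D-D^T$ vanishes or has size at most three. By Lemma \ref{le:rank}, the sum in \eqref{eq:energy} equals $|D+D^T|^2+\frac12|D-D^T|^2=3|D|^2+\tr D^2$.
\end{proof}

Thus the spinor again moves by parallel transport, and \eqref{eq:flows} reduces to an equation on $\Sym_+(n)$. The reflection $\sigma=\diag(-I_{n-1},1)$ is an automorphism of $\mfg$ preserving $\mfu$. Hence the isometry $g\mapsto\sigma^Tg\sigma$ of $\Sym_+(n)$ preserves $\cE$ and $\det g$. Both flows are therefore tangent to its fixed point set, which consists of the metrics $g=\diag(H,h)$ with $H\in\Sym_+(n-1)$ and $h>0$.

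On this set the Riemannian metric is $|\dot H|_H^2+(\dot h/h)^2$, and
\[
\det A=\frac1{\sqrt{h\det H}},\qquad \cE=\sqrt{\frac{\det H}h}\,f(H),\qquad f(H):=\frac{3|F|_H^2+\tr F^2}{32},
\]
where $|F|_H^2=\tr(HFH^{-1}F^T)$. Since $\grad\log\det H=H$, the flows \eqref{eq:flows} read
\begin{equation}\label{eq:ode}
\dot h=p\,f(H),\qquad \dot H=-\frac{f(H)}h\Bigl(qH+\frac{\grad f}{f}\Bigr)
\end{equation}
whenever $f>0$. Here $(p,q)=(\frac12,\frac12)$ for the usual flow and $(p,q)=(\frac{n-1}n,\frac1n)$ for the normalized one. We set $\kappa:=(n-1)q/p$, which equals $n-1$ and $1$, respectively.

\begin{theorem}\label{th:aa}
Assume \eqref{eq:hyp} and $F\ne0$; the latter holds in particular if $F$ is not nilpotent. Let $(H_t,h_t)$, $t\in(T_-,T_+)$, be a maximal solution of either flow. Then $T_-$ is finite, $T_+=\infty$, and
\[
\lim_{t\searrow T_-}h_t=0,\quad \lim_{t\searrow T_-}\det H_t=\infty,\qquad
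\lim_{t\nearrow T_+}h_t=\infty,\quad \lim_{t\nearrow T_+}\det H_t=0 .
\]
\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality, $|\tr F^2|\le|F|_H^2$, so $f\ge\frac1{16}|F|_H^2>0$. Given a tangent vector $S$ at $H$, pass to an $H$-orthonormal basis in which $S=\diag(s_1,\dots,s_{n-1})$. In this basis $|F|^2_{H+\varepsilon S}=\sum_{i,j}\frac{1+\varepsilon s_i}{1+\varepsilon s_j}F_{ij}^2$, and hence
\[
df_H(S)=\frac3{32}\sum_{i,j}(s_i-s_j)F_{ij}^2 .
\]
It follows that $df_H(H)=0$ and $|df_H(S)|\le\frac3{16}|S|_H|F|_H^2\le3f(H)|S|_H$. In other words,
\begin{equation}\label{eq:grad}
\grad\log f\perp H,\qquad |\grad\log f|\le3 .
\end{equation}

In terms of the variable $\tau=\log h$, the system \eqref{eq:ode} becomes
\[
\frac{dH}{d\tau}=-\frac1p\bigl(qH+\grad\log f\bigr).
\]
By \eqref{eq:grad} and $|H|_H=\sqrt{n-1}$, the right-hand side is a bounded vector field on $\Sym_+(n-1)$. This Riemannian manifold is homogeneous and therefore complete. So the solution $H(\tau)$ with value $H_0$ at $\tau_0=\log h_0$ exists for all $\tau\in\R$. The orthogonality in \eqref{eq:grad} shows that along it
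\begin{equation}\label{eq:mono}
\frac d{d\tau}\log f=-\frac1p|\grad\log f|^2\le0,\qquad \frac d{d\tau}\log\det H=-\kappa .
\end{equation}

We recover the original time as
\[
t(\tau):=\int_{\tau_0}^\tau\frac{e^\rho\,d\rho}{p\,f(H(\rho))}\ \ge\ \frac{e^\tau-h_0}{p\,f(H_0)} .
\]
The inequality holds on both sides of $\tau_0$ because $f(H(\rho))$ is non-increasing. Thus $t$ is an increasing diffeomorphism from $\R$ onto an interval $(T,\infty)$ with $T$ finite. As a function of $t$, the pair $(H(\tau),e^\tau)$ solves \eqref{eq:ode} with initial value $(H_0,h_0)$. It cannot be continued to $T$, since $h=e^\tau$ tends to $0$ there. It is therefore the maximal solution, so $T_-=T$, $T_+=\infty$, and $h_t$ increases from $0$ to $\infty$. Finally, \eqref{eq:mono} gives $\det H_t=(h_0/h_t)^\kappa\det H_0$, which yields the other two limits.
\end{proof}

\begin{remark*}
For non-nilpotent $F$, the limits are presented in \cite{fsw} as a consequence of the determinant identity and a positive lower bound for $\dot h$. These two facts give $T_->-\infty$. By themselves, however, they do not exclude that $H_t$ leaves every compact set while $h_t$ stays away from $0$ and $\infty$. The bound in \eqref{eq:grad} supplies this step.
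\end{remark*}

\end{document}
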